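# Posterior Consistency and Exact Contraction Exponents of the Tail Index for Dirichlet Process Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Dirichlet process mixture of normals has a deterministic tail index, so its posterior cannot learn the true one. We show that adding one smooth heavy tailed component on each side removes this defect. The resulting prior has no threshold and does not depend on the sample size. Its posterior is consistent for the tail index at every continuous distribution with regularly varying, balanced tail densities, whatever the distribution looks like in the bulk. On the Hall–Welsh class with tail index $\alpha_0$ and second order parameter $\beta$, a base measure with tails $\exp(-x^r)$ gives the exact contraction exponent $\beta/(2\beta+1+r/\alpha_0)$. A slightly heavier base measure attains the minimax exponent $\beta/(2\beta+1)$ for all $\alpha_0$ and $\beta$ at once. The proofs rest on a way of cutting a normal mixture at a point using few new components.

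## 1 Introduction

Insurance losses, rainfall totals and financial returns often have power law tails, and one would like a single Bayesian model to describe both their typical and their extreme values. Dirichlet process (DP) mixtures of normals (Ferguson 1973; Lo 1984) are the standard tool for the typical values. The extremes are harder, because most of the likelihood comes from observations that say nothing about the tail.

Li, Lin and Dunson (2019) showed that many location-scale mixture priors generate only one value of the tail index. They also proved consistency for a mixture of Pareto kernels. That result uses a prior that changes with $n$, and the truth must itself be a mixture of Paretos on $[1,\infty)$. They closed with two questions: (i) can a mixture with two-sided kernels estimate the tail indices, and (ii) how do posterior rates on the Hall–Welsh class compare with the minimax rate?

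We answer both questions for a DP mixture of normals with one Pareto–lognormal component added on each side. The truth may be any continuous distribution in the bulk, even a singular one. Consistency holds under the von Mises condition and tail balance. The contraction rate is set by the tail of the base measure, and we find its exponent exactly, with matching upper and lower bounds. For one fixed prior this exponent is minimax over the entire Hall–Welsh scale. The same rate holds for the relative error of exceedance probabilities far beyond the data.

The frequentist benchmark is the rate $n^{-\beta/(2\beta+1)}$ of Hall and Welsh (1984). It can be attained adaptively up to a power of $\log\log n$ (Carpentier and Kim 2015; Boucheron and Thomas 2015). Dombry, Padoan and Rizzelli (2023) give Bayesian asymptotics for the exceedances of a threshold selected by the analyst.

Among models for the whole sample, the closest work is Tokdar, Jiang and Cunningham (2024), who transform a logistic Gaussian process by a generalized Pareto distribution. They obtain polynomial rates for the tail index when it lies in a known compact interval and the transformed log density is Hölder of order greater than 2 on its whole support. Their exponent depends on this global smoothness, and it is below the minimax exponent at every finite order. Palacios Ramírez, de Carvalho and Gutiérrez (2024) describe the tails of normalized generalized gamma mixtures under the prior. The idea of avoiding a threshold by mixing a light and a heavy component goes back at least to Frigessi, Haug and Rue (2002).

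Section 2 gives the definitions and Section 3 introduces the model. Section 4 states a general posterior bound and its consequences for consistency and rates. Section 5 discusses what remains open. All proofs are in Appendix A.

## 2 Preliminaries on the Tail Index

### 2.1 Tail Index and Posterior Consistency

Write $\overline F=1-F$. As in Li et al. (2019), the right tail index of $F$ is
$$\alpha_+(F)=\liminf_{x\to\infty}\frac{-\log\overline F(x)}{\log x}.$$
The left index is defined by reflection, and every result below has a reflected version. We observe an i.i.d. sample $\mathbf X^n=(X_1,\dots,X_n)$ from a continuous distribution function $F_0$, with $\alpha_0=\alpha_+(F_0)$. The posterior is *consistent for the tail index* if $\Pi(|\alpha_+(F)-\alpha_0|>\epsilon\mid\mathbf X^n)\to0$ in probability for every $\epsilon>0$.

### 2.2 Classes of True Distributions

We assume only that $F_0$ has a density $f_0$ outside a bounded interval. For consistency we use the following condition.

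**(RV)** As $x\to\infty$, $\ xf_0(x)/\overline F_0(x)\to\alpha_0\in(0,\infty)$ and $f_0(-x)/f_0(x)\to c_*\in[0,\infty)$.

The first limit is the von Mises condition. By Karamata's theorem it holds for every density that is regularly varying with index $-\alpha_0-1$. The second limit is tail balance, and it is automatic for positive data. Examples include the Pareto, Student, Burr, inverse gamma and log-gamma laws, with arbitrary continuous modifications on bounded sets.

For rates we use a two-sided Hall–Welsh class.

**Definition 1.** For $\beta>0$ and $R>1$, the class $\mathcal H(\beta,R)$ consists of the continuous $F_0$ such that, for all $x>R$,
$$|f_0(x)-c_0x^{-\alpha_0-1}|\le Rx^{-\alpha_0(1+\beta)-1},\qquad |f_0(-x)-c_1x^{-\alpha_1-1}|\le Rx^{-\alpha_1(1+\beta_1)-1},$$
for some $c_0,c_1,\alpha_0,\alpha_1\in[1/R,R]$ and $\beta_1\ge0$ with $\alpha_1(1+2\beta_1)\ge\alpha_0(1+2\beta)$.

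The two indices may differ, and either tail may be the heavier one. Taking $\beta_1=0$ and $c_1=R$ covers light or empty left tails. Each true distribution in the Pareto mixture theorem of Li et al. (2019) belongs to one of these classes.

## 3 Tail Index of Normal Mixture Models

We first record that no choice of base measure can repair the usual model. This settles the cases left open in Section 3 of Li et al. (2019), where the base measure has logarithmic or polynomial tails.

**Proposition 1.** *Let $F$ be a location-scale mixture of any fixed kernel. Suppose the mixing measure is a homogeneous normalized random measure with independent increments, with infinite Lévy intensity and any base measure. Then $\alpha_+(F)$ is almost surely constant.*

We therefore give the tail index its own components, as Li et al. (2019) did with their leading Pareto term. For $\theta=(\mu,\sigma)\in\Theta=\mathbb R\times(0,\infty)$, let $\phi_\theta$ be the $N(\mu,\sigma^2)$ density. Put $|\theta|=|\mu|+\sigma$ and $\phi_G=\int\phi_\theta\,dG(\theta)$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\ell_t(x)=x^{-1}\phi(\log x-t)$ for $x>0$. The Pareto–lognormal density (Colombi 1990; Reed and Jorgensen 2004) is
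$$k(x;\alpha,s)=\int_{\log s}^\infty\ell_t(x)\,\alpha s^\alpha e^{-\alpha t}\,dt=\alpha e^{\alpha^2/2}s^\alpha x^{-\alpha-1}\,\Phi\big(\log(x/s)-\alpha\big),\tag{1}$$
with $k=0$ for $x\le0$. It is infinitely differentiable on $\mathbb R$. Our model is
$$\begin{aligned}f(x)&=w_0\,\phi_G(x)+w_+k(x;\alpha_+,s_+)+w_-k(-x;\alpha_-,s_-),\\ G&\sim\mathrm{DP}(a,G_0),\qquad(w_0,w_+,w_-)\sim\mathrm{Dirichlet}(a,1,1),\end{aligned}\tag{2}$$
where $G$, the weight vector, $\alpha_\pm$ and $s_\pm$ are independent.

The priors are indexed by $r\ge0$. Let $\psi\ge1$ be a nondecreasing function such that, for large $x$,
$$\psi(x)=x^r\ \text{ if }r>0,\qquad \psi(x)=x^{1/\log\log\log x}\ \text{ if }r=0.$$

**(P$_r$)** For some $b\ge1$, the base measure has a density $g_0$ with
$$b^{-1}\min(\sigma,1)^b\,e^{-b\psi(|\theta|)}\le g_0(\theta)\le b\,e^{-\psi(|\theta|)/b}.$$
The scales $s_\pm$ take values in $[1,\infty)$ and have densities between $b^{-1}e^{-b\psi(s)}$ and $be^{-\psi(s)/b}$. The shapes $\alpha_\pm$ have positive continuous densities on $(0,\infty)$.

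For example, a normal law for $\mu$ with a half-normal law for $\sigma$ gives $r=2$. A Laplace law for $\mu$ with an exponential law for $\sigma$ gives $r=1$. We assume (P$_r$) from now on.

Since $G_0$ has all moments, so does $\phi_G$, almost surely. It follows from (1) that $\alpha_+(F)=\alpha_+$. Also $f\ge w_0\phi_G$, so the Kullback–Leibler support of (2) contains that of the ordinary DP mixture. The weak consistency given by Schwartz (1965) is therefore retained.

## 4 Posterior Contraction for the Tail Index

### 4.1 A General Bound

Schwartz's method compares the power of a test with the prior cost of approximating the whole of $F_0$. A test for the tail index uses a vanishing fraction of the sample, so a rough bulk defeats this comparison. In the next theorem only the cost of approximating the tails appears. Put $\varrho_n=r$ if $r>0$, and $\varrho_n=1/\log\log\log n$ if $r=0$.

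**Theorem 1.** *Let $F_0$ be continuous and possibly dependent on $n$. Let $u,K,L$ be positive sequences with $\log u\asymp\log n$, $K\le n$, $L\to\infty$ and $\varrho_n^{-2}\le L\le2\log n$. Put $y=u\exp(L^{2/3})$. Suppose that $F_0$ has a density $f_0$ on $\{|x|>u\}$, and that:*

*(i) $nP_{F_0}(|X|>x)\le K(u/x)^A$ for $0<x\le u$ and some constant $A$;*

*(ii) for some function $p(x)=K_\pm\gamma_\pm u^{\gamma_\pm}|x|^{-\gamma_\pm-1}$ on $\pm x>u$, with $0<K_\pm\le K$ and $\gamma_\pm$ in a fixed compact subset of $(0,\infty)$,*
$$D+Ke^{-L/2}=O(\psi(u)),\qquad\text{where }D=\int_{|x|>u}\frac{(nf_0-p)^2}{p};$$

*(iii) $\psi(y)=O(n\overline F_0(y))$ and $\overline F_0(y)=O(\overline F_0(ey))$.*

*Then there is a sequence $\epsilon_n=o\big(\{\psi(y)/(n\overline F_0(y))\}^{1/2}\big)$ such that*
$$\Pi\left(\Big|\alpha_+(F)-\log\frac{\overline F_0(y)}{\overline F_0(ey)}\Big|>\epsilon_n\;\Big|\;\mathbf X^n\right)\to0\quad\text{in probability.}$$

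The centering is the population version of the estimator of Carpentier and Kim (2015). The level $u$ belongs to the analysis only, and the prior does not involve it.

The function $\psi(x)$ is the prior cost of one normal component of size $x$. The posterior stops buying such components once the departure $D$ from a power law falls below this cost. The base measure thus does the work of threshold selection.

The difficulty is that the heavy components and the wide normal components also contribute to the bulk. Changing them could ruin the fit to almost all of the data. We show that their contribution to $[-u,u]$ can be dominated by a small number of new normal components with almost the same total mass. The bulk likelihood then cancels from the posterior ratio and never has to be estimated.

### 4.2 Consistency

**Theorem 2.** *If $r>0$, the posterior of Model (2) is consistent for the tail index at every continuous $F_0$ satisfying (RV). If $r=0$, the same holds whenever both limits in (RV) are approached at rate $O((\log x)^{-\tau})$ for some $\tau>0$.*

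For $r>0$ there is no second order condition. In neither case is there a bound on $\alpha_0$ or a Kullback–Leibler condition.

### 4.3 Exact Rates on the Hall–Welsh Class

Define
$$\rho(\alpha)=\frac{\beta}{2\beta+1+r/\alpha}.$$

**Theorem 3.** *Let $r\ge0$, $\beta>0$, $R>1$ and $\epsilon>0$.*

*(i) As $n\to\infty$,*
$$\sup_{F_0\in\mathcal H(\beta,R)}E_{F_0}\,\Pi\Big(|\alpha_+(F)-\alpha_0|>n^{-\rho(\alpha_0)+\epsilon}\;\Big|\;\mathbf X^n\Big)\to0.$$

*(ii) For each $\xi>R$, statement (i) also holds with $|\alpha_+(F)-\alpha_0|$ replaced by*
$$\sup_{n^{1/\alpha_0}\le x\le n^\xi}\big|\overline F(x)/\overline F_0(x)-1\big|.$$

*(iii) For each $\alpha\in(1/R,\,R/(1+2\beta))$ there are $F_{0,n}\in\mathcal H(\beta,R)$ with $\alpha_+(F_{0,n})\to\alpha$ such that*
$$E_{F_{0,n}}\Pi\Big(|\alpha_+(F)-\alpha_+(F_{0,n})|>n^{-\rho(\alpha)-\epsilon}\;\Big|\;\mathbf X^n\Big)\to1.$$

With $r=0$, one fixed prior attains the minimax exponent $\beta/(2\beta+1)$ for every $\beta$ and $\alpha_0$. With $r>0$, part (iii) shows that the polynomial loss is real. For instance, when $\alpha_0=2$ and $\beta=1$, the normal and half-normal base measure has exponent $1/4$, while the minimax exponent is $1/3$. The sample maximum is of order $n^{1/\alpha_0}$, so part (ii) concerns levels at and beyond the edge of the data.

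## 5 Discussion

A DP mixture of normals can learn the tail index once two parametric components are added, and an irregular bulk does not slow it down. The tail of the base measure determines the exponent of the rate.

The results have four limitations.

- Theorem 3 determines the rate only up to a factor $n^{o(1)}$.
- For $r=0$ we have not proved consistency under (RV) alone.
- Condition (P$_r$) excludes the normal–inverse gamma base measure, whose tails are polynomial.
- Our conditions tie the two tails together, because a wide normal component reaches both. Fitting (2) separately to the positive and to the negative observations removes this link, since each subsample then has one empty tail.

## Appendix A: Technical Proofs

Constants $c,C>0$ may change from line to line. They depend only on the prior and on the constants in the hypotheses, and $n$ is taken large. For a measure or a nonnegative function, $\|\cdot\|$ is the total mass, and $g[I]=\int_Ig$.

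We use the following elementary facts. First, $\psi(2x)\le C\psi(x)$, and $\psi(n^c)$ eventually exceeds every power of $\log n$. If $x\le x'$ lie between two fixed positive powers of $n$, then
$$\psi(x')/\psi(x)\ge(x'/x)^{\varrho_n/2}.\tag{A.1}$$
Next, $G_0(|\theta|>x)+P(s_\pm>x)\le Ce^{-c\psi(x)}$. Finally,
$$\phi_\theta(x)\le1/\max(\sigma,|x-\mu|),\qquad k(x;\alpha,s)\le1/s.\tag{A.2}$$

**Proof of Proposition 1.** By Lemma A.1 of Li et al. (2019), $\alpha_+(F)=\sup\{m\ge0:\int x_+^m\,dF<\infty\}$. Hence the index of a finite mixture is the smallest index of its parts, and every location-scale copy of the kernel has the index of the kernel.

Let $F_j$ be the mixture formed from the unnormalized jumps smaller than $1/j$. It contains a copy of the kernel, so its index is at most that of the kernel. Only finitely many further copies enter $F$, and so $\alpha_+(F)=\alpha_+(F_j)$ for every $j$. The jumps in disjoint size ranges, together with their locations, are independent. Kolmogorov's zero-one law now applies. ∎

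**An unnormalized form of the model.** Let $\Gamma$ be the gamma random measure on $\Theta$ whose weights and atoms $(w,\theta)$ form a Poisson process with intensity $\nu(dw,d\theta)=aw^{-1}e^{-w}dw\,G_0(d\theta)$. Let $W_\pm$ be independent standard exponential variables, and put
$$\lambda(x)=\phi_\Gamma(x)+W_+k(x;\alpha_+,s_+)+W_-k(-x;\alpha_-,s_-),\qquad T=\|\lambda\|.$$
Then $f=\lambda/T$ follows (2), and $T\sim\mathrm{Gamma}(a+2,1)$ is independent of the normalized parameters (Ferguson 1973).

Let $P$ and $E$ refer to this prior, with the data held fixed. Write
$$\mathcal L(g)=\prod_{i=1}^ng(X_i),\qquad Z=E\mathcal L(\lambda),\qquad dQ=Z^{-1}\mathcal L(\lambda)\,dP.$$
The data are almost surely distinct, and then $Z<\infty$. Indeed, in the expansion of $Z$ over partitions of the data, $\int\phi_\theta(x)\,dG_0$ is finite, and a product of $\phi_\theta$ over two or more distinct points is bounded in $\theta$. Under $Q$, the density $f$ has the posterior law and $T\sim\mathrm{Gamma}(n+a+2,1)$.

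The first lemma gives the price of adding normal components.

**Lemma A.1.** *Let $q=\sum_{j=1}^mc_j\phi_{\theta_j}$ with $c_j\ge0$, $m+\|q\|\le n^2$ and all $\sigma_j\ge n^{-C}$. Put $\operatorname{cost}(q)=\sum_j\{\psi(|\theta_j|)+\log n\}$. For every fixed function $h\ge0$,*
$$E\big[\mathcal L(\phi_\Gamma+h+q);\,\|\Gamma\|\le3n\big]\le e^{\|q\|+C\operatorname{cost}(q)}\,E\mathcal L(\phi_\Gamma+h).$$

**Proof.** Let $\delta=n^{-2}$. Let $\mathcal B_j$ be the set of $(w,\mu,\sigma)$ with
$$c_j+3\le w\le c_j+4,\qquad|\mu-\mu_j|\le\delta\sigma_j,\qquad1+\delta\le\sigma/\sigma_j\le1+2\delta.$$
On $\mathcal B_j$,
$$\sup_x\frac{\phi_{\theta_j}(x)}{\phi_\theta(x)}=\frac\sigma{\sigma_j}\exp\frac{(\mu-\mu_j)^2}{2(\sigma^2-\sigma_j^2)}\le1+3\delta,$$
so $w\phi_\theta\ge c_j\phi_{\theta_j}$. By (P$_r$), $\nu(\mathcal B_j)\ge\exp\{-c_j-C\psi(|\theta_j|)-C\log n\}$.

Let $\mathcal N$ count the $m$-tuples of distinct Poisson points in $\mathcal B_1\times\dots\times\mathcal B_m$. The multivariate Mecke formula (Last and Penrose 2017, Theorem 4.4) says that, for measurable $\Psi\ge0$,
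$$E[\mathcal N\Psi(\Gamma)]=\int_{\mathcal B_1\times\dots\times\mathcal B_m}E\Psi\Big(\Gamma+\sum_jw_j\delta_{\theta'_j}\Big)\prod_j\nu(dw_j,d\theta'_j).$$
Take $\Psi(\Gamma)=\mathcal L(\phi_\Gamma+h)1\{\|\Gamma\|\le7n^2\}$. Each counted point has weight at least one, so the left side is at most $(7n^2)^mE\mathcal L(\phi_\Gamma+h)$. The right side is at least $\prod_j\nu(\mathcal B_j)$ times the expectation to be bounded. ∎

In the next two lemmas $L$ exceeds an absolute constant, and
$$\eta=e^{-L},\qquad S=L^3.$$
For a compact interval $J$ of length $|J|$, let $J^+$ be $J$ extended by $\eta^2|J|$ at each end. The *tent* over $J$ is $\{\theta\in\Theta:[\mu-S\sigma,\mu+S\sigma]\subset J^+\}$.

Lemma A.2 is the cutting device. It combines classical balayage for the heat equation with moment matching, as used for mixtures by Ghosal and van der Vaart (2001).

**Lemma A.2.** *Let $H$ be a finite measure on $\Theta$ with no mass in the tent over $J$. There is a nonnegative combination $q$ of at most $CL^7$ normal densities, each with $\mu\in J^+$ and $\eta^3|J|\le\sigma\le|J|$, such that*
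$$q\ge\phi_H\ \text{ on }J,\qquad\|q\|\le\phi_H[J^+]+C\eta\|H\|.$$

**Proof.** By scaling, take $|J|=1$. Write $J^+=[x_1,x_2]$. For $\theta$ outside the tent, let $\mu_t$ be a Brownian motion started at $\mu$, and put $\theta_t=(\mu_t,\sqrt{\sigma^2-t})$ for $t<\sigma^2$. Let $\tau$ be the first time that $\theta_t$ is in the tent.

The endpoint $\mu_{\sigma^2}$ has density $\phi_\theta$. If it falls in $(x_1,x_2)$, then $\tau<\sigma^2$ by continuity of the path. Define $H^*=\int P_\theta(\theta_\tau\in\cdot\,,\,\tau<\sigma^2)\,dH(\theta)$. The strong Markov property gives
$$\phi_{H^*}=\phi_H\quad\text{almost everywhere on }(x_1,x_2).\tag{A.3}$$
We have $\|H^*\|\le\|H\|$, and a normal law in the tent has mass at most $\eta$ outside $J^+$. Hence $\|H^*\|\le\phi_H[J^+]+\eta\|H\|$.

The measure $H^*$ lives on the two sides $\mu=x_1+S\sigma$ and $\mu=x_2-S\sigma$ of the tent. Parametrize either side by $z=1/\sigma$. For $x\in(x_1,x_2)$ at distance $d$ from the corresponding endpoint, $\phi_\theta(x)=z\phi(S-zd)$. This is at most $(2S/d)\phi(S)$ if $zd\ge2S$, and at most $2S/d$ in all cases. By dominated convergence both sides of (A.3) are continuous on $(x_1,x_2)$, so (A.3) holds everywhere there.

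Now let $x\in J$, so that $d\ge\eta^2$. Then $\phi_\theta(x)\le\eta$ whenever $zd\ge2S$. This covers all $z>\eta^{-3}$, and we discard that part of $H^*$. Split the remainder into $O(L)$ blocks $z_0\le z<2z_0$.

On a block with $z_0d\ge2S$, the function $z\phi(S-zd)$ is within $\eta$ of zero. On any other block, $(S-zd)^2/2\le9S^2/2$. The Taylor series of the exponential, stopped after $N=\lceil40S^2\rceil$ terms, then has error at most $(9S^2/2)^N/N!\le e^{-N}$. In both cases $z\phi(S-zd)$ is within $\eta$ of a polynomial in $z$ of degree less than $2N$, uniformly on the block.

By Carathéodory's theorem, we can replace $H^*$ on each block by a measure on that block with at most $2N+1$ atoms and the same moments of orders $0,\dots,2N-1$. The result has $O(LS^2)=O(L^7)$ atoms and mass at most $\|H^*\|$. Its density is at least $\phi_H-2\eta\|H\|$ on $J$. Adding $C\eta\|H\|$ times a unit variance normal density centered in $J$ gives $q$. ∎

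**Lemma A.3.** *Let $h=\int\ell_t\,dM(t)$ for a measure $M$ on $\mathbb R$. Let $J=[x,2x]$ with $x>0$, and suppose $M_x=\int e^{-(t-\log x)^2/4}\,dM(t)<\infty$. There is a nonnegative combination $q$ of at most $CL^7$ normal densities, each with $|\theta|\le Cx$ and $\sigma\ge\eta^3x$, such that*
$$q\ge h\ \text{ on }J,\qquad\|q\|\le h[J]+C\eta M_x.$$

**Proof.** By scaling, take $x=1$. On $[1/4,4]$ we have $\ell_t\le Ce^{-t^2/3}$. We construct measures $H_t$ on $\{\sigma=1/S\}$ with
$$\|H_t\|\le Ce^{-t^2/4},\qquad|\phi_{H_t}-\ell_t|\le C\eta e^{-t^2/4}\ \text{ on }[1/2,3].\tag{A.4}$$
For $|t|>L$, take $H_t=0$.

For $|t|\le L$ we use a truncated form of the classical inversion formula for the Weierstrass transform. The function $\ell_t$ is analytic on the rectangle $1/4\le\operatorname{Re}z\le4$, $|\operatorname{Im}z|\le L/S$, and $|(\log\ell_t)'|\le CL$ there. Since $L/S=L^{-2}$, it follows that $\operatorname{Re}\ell_t>0$ and $|\ell_t|\le Ce^{-t^2/3}$ on the rectangle. Give the location $\mu\in[1/4,4]$ the density
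$$\int_{-L}^L\ell_t(\mu+iw/S)\,\phi(w)\,dw.$$
This is real by symmetry and it is positive, so it defines $H_t$.

For $x'\in[1/2,3]$ and independent standard normal $Z_1,Z_2$, the value $\phi_{H_t}(x')$ is the expectation of $\ell_t(x'+(Z_1+iZ_2)/S)$ over the event that the argument lies in the rectangle. This event contains the disc $Z_1^2+Z_2^2\le L^2$. By the mean value property, the disc contributes $\ell_t(x')(1-e^{-L^2/2})$. The complement of the disc has probability $e^{-L^2/2}$. This proves (A.4).

The measure $H=\int H_t\,dM(t)$ has no mass in the tent over $J$, because $2S\sigma=2>|J^+|$. Apply Lemma A.2 to $H$, and add $C\eta M_x\phi_{(3/2,1)}$ to absorb the error in (A.4). Since $h\le CM_x$ on $J^+$, we have $\phi_H[J^+]\le h[J]+C\eta M_x$. ∎

**Proof of Theorem 1.** Increase $A$ so that (i) holds with exponent $A-1\ge0$ and $u^A\ge n$. Put
$$J=[-u,u],\quad n_y=n\overline F_0(y),\quad v=ye^{-2\sqrt L},\quad B=L^8\psi(ue^{5\sqrt L}).$$
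We have $\varrho_nL^{2/3}\ge L^{1/6}$. Together with (A.1) and (i)–(iii), this gives
$$\log n+D+Ke^{-L/2}=o(B),\qquad B=o(\psi(v)),\qquad\psi(v)\le\psi(y)=O(n_y),\qquad n_y\le K.\tag{A.5}$$
In particular, $\eta L^CK=o(B)$ for every constant $C$.

Let $N(x)=\#\{i:|X_i|>x\}$. The *size* of a normal component is $|\theta|$, and the size of a heavy component is $s_\pm$. Weights always refer to $\lambda$.

**Step 1: Large components have small total weight.** Let $V$ be the sum over all components of $\text{weight}\times\min(1,\text{size}/u)^A$. We show that
$$\mathcal G=\{T\le2n,\ V\le LK\}\quad\text{satisfies}\quad Q(\mathcal G)\to1\text{ in probability}.\tag{A.6}$$

Fix $1\le x\le u$ and condition on $(\alpha_\pm,s_\pm)$. Write $\lambda=\lambda_1+Ug$, where $U=U(x)$ is the total weight of the components of size greater than $x$ and $g$ is a probability density. The variable $U$ is gamma with shape $a_x\le a+2$, and it is independent of $(\lambda_1,g)$.

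Let $\phi_*=\phi_{(0,x/100)}$. By (A.2), $g\le4/x\le\phi_*/4$ on $[-x/100,x/100]$. Therefore, when $j-1<U\le j$,
$$\mathcal L(\lambda)\le2^{N(x/100)}\,\mathcal L\big(\lambda_1+(U/2)g+(j/8)\phi_*\big).$$
The law of $U/2$ has density $t\mapsto2^{a_x}e^{-t}$ with respect to the law of $U$. Change variables, and then apply Lemma A.1 with the heavy components as $h$. For integers $1\le j\le2n$ this gives
$$\begin{aligned}Q(j-1<U\le j,\ T\le2n)&\le C2^{N(x/100)}e^{-j/2}Z^{-1}E\big[\mathcal L(\lambda+(j/8)\phi_*);\,T\le2n\big]\\&\le2^{N(x/100)}e^{-3j/8+C\psi(u)}.\end{aligned}$$

Sum over $j$, and take a union bound over the $O(\log n)$ points $x_l=u2^{-l}\ge1$. With $Q$-probability $1-o(1)$, we have $T\le2n$ and $U(x_l)\le C\{N(x_l/100)+\psi(u)\}$ for all such $l$. Components of size at most 2 contribute at most $T(2/u)^A\le C$ to $V$. Hence
$$V\le C\psi(u)+C\sum_l2^{-lA}N(x_l/100).$$
By (i) and (A.5), the right side has $F_0$-expectation at most $CK$. Since $L\to\infty$, Markov's inequality proves (A.6).

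**Step 2: Replacing the outer components.** Let $\Theta_{\rm in}=\{\theta:|\mu|+S\sigma\le(1+\eta)u\}$. Split $\Gamma=\Gamma_{\rm in}+\Gamma_{\rm out}$ into its restrictions to $\Theta_{\rm in}$ and to the complement. Put
$$\omega=(\Gamma_{\rm out},W_\pm,\alpha_\pm,s_\pm),\qquad\lambda_{\rm in}=\phi_{\Gamma_{\rm in}},\qquad\lambda_\omega=\lambda-\lambda_{\rm in}.$$
Under the prior, $\Gamma_{\rm in}$ and $\omega$ are independent. Let $\mathcal G_{\rm in}$ and $\mathcal G_{\rm out}$ be the events obtained by imposing the two bounds in (A.6) on each part separately. Then $\mathcal G\subset\mathcal G_{\rm in}\cap\mathcal G_{\rm out}$.

For each $\omega\in\mathcal G_{\rm out}$ we construct a finite normal mixture $q$, to which Lemma A.1 applies, with $\operatorname{cost}(q)\le CB$. We also construct a pair of heavy components, not depending on $\omega$, whose sum is denoted by $h^*$. They will satisfy
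$$\begin{gathered}q\ge\lambda_\omega\text{ on }J,\qquad q+h^*\ge p\text{ on }J^c,\\ \|q\|+\|h^*\|\le\lambda_\omega[J]+p[J^c]+C\eta\lambda_\omega[J^c]+CB.\end{gathered}\tag{A.7}$$
The mixture $q$ is the sum of the pieces in (a)–(c).

*(a) The outer normal components.* The tent over $J$ lies in $\Theta_{\rm in}$, so Lemma A.2 applies to $\Gamma_{\rm out}$. Each $\theta\notin\Theta_{\rm in}$ has $|\theta|\ge u/S$, which gives
$$\|\Gamma_{\rm out}\|\le S^ALK.\tag{A.8}$$
For such $\theta$ and $x\in J^+$, either $\sigma\ge\eta u/(2S)$ or $|x-\mu|\ge\eta u/4$. By (A.2), $\phi_\theta[J^+\setminus J]\le CS\eta$. So $\phi_{\Gamma_{\rm out}}$ is dominated on $J$ by a mixture with mass at most $\phi_{\Gamma_{\rm out}}[J]+\eta L^CK$ and cost at most $CL^7\psi(u)$.

*(b) The old heavy components.* We treat the right one, $h=W_+k(\cdot;\alpha_+,s_+)=\int\ell_t\,dM(t)$, and drop the subscript $+$. We claim that
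$$\overline M:=\int\min(1,e^t/u)^{4A}\,dM(t)\le2LK+4\lambda_\omega[J^c].\tag{A.9}$$
There are three cases.

- If $s\ge u$, then $\overline M=W\le LK$.
- If $s<u$ and $\alpha\ge2A$, then $\overline M\le\int(e^t/u)^A\,dM\le2W(s/u)^A\le2LK$.
- If $s<u$ and $\alpha<2A$, direct integration gives $\overline M\le2W(s/u)^\alpha=2M(\log u,\infty)$. This is at most $4h[(u,\infty)]$, because $\ell_t$ has median $e^t$.

Apply Lemma A.3 to $h$ on $[x_l,2x_l]$, where $x_l=u2^{-l}$, for $l=1,2,\dots$ until $x_l\le1/n$. On the $l$th interval use $L_l=L+4Al$ in place of $L$. Since $e^{-z^2/4}\le C\min(1,e^{4Az})$, we have $M_{x_l}\le C2^{4Al}\overline M$. The total excess mass is therefore at most
$$C\eta\overline M\sum_l(2/e)^{4Al}\le C\eta\overline M.$$
On $(0,1/n]$ we have $h\le2n\le C\phi_{(0,1/n)}$, which needs one more component of bounded weight.

There are $O(\log^8n)$ components in all, each with $\sigma\ge n^{-C}$. Apply (A.1) to the intervals with $x_l\ge\sqrt u$, and use $\varrho_n\ge1/L$. The cost is at most
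$$C\psi(u)\sum_{l\ge1}(L+l)^72^{-l\varrho_n/2}+C\psi(\sqrt u)\log^9n\le CL^8\psi(u).$$
The left component is handled by reflection.

*(c) The new tails.* Again we treat the right side, with $\gamma=\gamma_+$. For $x>u$,
$$p(x)=\int_{\mathbb R}\ell_t(x)\,dM^*(t),\qquad dM^*(t)=K_+\gamma e^{-\gamma^2/2}u^\gamma e^{-\gamma t}\,dt.$$
Put $s^*=u2^{\lceil3\sqrt L\rceil}$ and $\bar u=(s^*)^2/u$. Then $s^*\ge ue^{2\sqrt L}$ and $\bar u\le ue^{5\sqrt L}$. Let $p_1$ and $p_2$ be the parts of the integral over $t>\log s^*$ and $t\le\log s^*$, regarded as functions on $(0,\infty)$.

The function $p_1$ is a multiple of $k(\cdot;\gamma,s^*)$, with $\|p_1\|\le K$ and $p_1[(0,u]]\le\eta K$. By (1), $p_1\ge(1-\eta)p$ on $[\bar u,\infty)$. Take $(1+2\eta)p_1$ as the right half of $h^*$.

Dominate $p_2$ on $[u,\bar u]$ by applying Lemma A.3 to $O(\sqrt L)$ dyadic intervals $[x,2x]$, on each of which $M^*_x\le CK$. The cost is at most $CB$. These pieces and $(1+2\eta)p_1$ together dominate $p$ on $(u,\infty)$, and their total mass is at most $K_++C\sqrt L\eta K$. This completes the proof of (A.7).

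**Step 3: Cancelling the bulk likelihood.** If $\theta\in\Theta_{\rm in}$ and $|x|\ge(1+2\eta)u$, then $|x-\mu|\ge S\sigma+\eta|x|/2$. Hence
$$\phi_\theta(x)\le\sigma^{-1}e^{-S^2/2}e^{-\eta^2x^2/(8\sigma^2)}\le\eta\,\sigma^A|x|^{-A-1}.$$
Define $\chi=p$ on $u<|x|<(1+2\eta)u$, and $\chi(x)=\eta LKu^A|x|^{-A-1}$ for larger $|x|$. Then $\chi[J^c]\le C\eta LK\le B$. Since $\sigma\le\min(|\theta|,u)$ on $\Theta_{\rm in}$, on the event $\mathcal G_{\rm in}$ we have $\min(\lambda_{\rm in},p)\le\chi$ throughout $J^c$.

Put $g_\omega=\lambda_\omega+\chi$ on $J^c$, and put $\lambda'=\lambda_{\rm in}+q+h^*$. By (A.7), $\lambda\le\lambda'$ on $J$. On $J^c$,
$$\frac\lambda{\lambda'}\le\frac{\lambda_{\rm in}+\lambda_\omega}{\lambda_{\rm in}+p}\le\frac{g_\omega}p.$$
The last bound does not involve $\Gamma_{\rm in}$. Integrating over $\Gamma_{\rm in}$ alone, with $\omega$ fixed, gives
$$E_{\rm in}[\mathcal L(\lambda);\mathcal G_{\rm in}]\le E_{\rm in}[\mathcal L(\lambda');\mathcal G_{\rm in}]\prod_{X_i\notin J}\frac{g_\omega}p(X_i).\tag{A.10}$$
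Add an independent copy of $\Gamma_{\rm out}$, which has mass at most $n$ with probability at least $1/2$. Lemma A.1 then yields
$$E_{\rm in}[\mathcal L(\lambda');\mathcal G_{\rm in}]\le2E\big[\mathcal L(\phi_\Gamma+q+h^*);\,\|\Gamma\|\le3n\big]\le e^{\|q\|+CB}E\mathcal L(\phi_\Gamma+h^*).$$

Let $W_\pm^*\le2n$ be the two weights in $h^*$, and let $\delta=n^{-2}$. Suppose that
$$\alpha_\pm\in[\gamma_\pm-\delta,\gamma_\pm],\qquad s_\pm\in[(1-\delta)s^*,s^*],\qquad W_\pm\in[W_\pm^*+1,W_\pm^*+2].$$
Comparing the mixing densities in (1) shows that the heavy components of $\lambda$ then dominate $h^*$. This event has prior probability at least $e^{-\|h^*\|-CB}$. Consequently
$$E_{\rm in}[\mathcal L(\lambda');\mathcal G_{\rm in}]\le e^{\|q\|+\|h^*\|+CB}Z.\tag{A.11}$$

For integrable $g\ge0$ on $J^c$, define
$$\Lambda(g)=\exp\{nP_{F_0}(J^c)-g[J^c]\}\prod_{X_i\notin J}\frac{g}{nf_0}(X_i).$$
Define also the measure $\widetilde P(d\omega)=e^{\|\lambda_\omega\|}1_{\mathcal G_{\rm out}}P(d\omega)$. Combine (A.7), (A.10) and (A.11), and integrate over $\omega$. For every event $\mathcal A$ determined by $\omega$,
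$$Q(\mathcal A\cap\mathcal G)\le\frac{e^{CB}}{\Lambda(p)}\int_{\mathcal A}e^{C\eta\lambda_\omega[J^c]}\Lambda(g_\omega)\,\widetilde P(d\omega).\tag{A.12}$$
The mixture $q$ is eliminated before this integration, so it need not be chosen measurably. The observations in $J$ do not appear on the right side of (A.12).

**Step 4: Testing with the tail observations.** The inequality $(1+t/n)^n\le e^t$ gives
$$E_{F_0}\Lambda(g)\le1,\qquad E_{F_0}\Lambda(p)^{-1}\le e^D.\tag{A.13}$$
Let $I$ be either $(y,\infty)$ or $(ey,\infty)$. Let $N_I$ be the number of observations in $I$, and put $n_I=E_{F_0}N_I\asymp n_y$ and $\varepsilon_I=(B/n_I)^{1/2}\to0$. By (A.5), (A.13) and the inequalities of Markov and Chebyshev, with probability tending to one,
$$\Lambda(p)\ge e^{-B},\qquad N(u)\le\sqrt LK,\qquad|N_I/n_I-1|\le\varepsilon_I\ \text{ for both }I.$$

We restrict to this event. Since $\|\lambda_\omega\|$ is gamma with shape between $2$ and $a+2$, the measure $\widetilde P$ has total mass at most $n^C$. We now apply (A.12) to three events. In each case we take the $F_0$-expectation, using Fubini's theorem and (A.13).

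First let $\mathcal A_1=\{\lambda_\omega[J^c]>LK\}$. On $\mathcal A_1$,
$$e^{C\eta\lambda_\omega[J^c]}\Lambda(g_\omega)\le2^{N(u)}e^{-LK/4}\Lambda(g_\omega/2).$$
As $B\le K$, we get $Q(\mathcal A_1\cap\mathcal G)\to0$ in probability. Outside $\mathcal A_1$, the factor $e^{C\eta\lambda_\omega[J^c]}$ is at most $e^B$.

Next let $Y=\Gamma(|\theta|>v)$, which is determined by $\omega$. Let $\mathcal A_2$ be the event that $Y>e^{-n}$ or $\max(s_+,s_-)>v$. The variable $Y$ is gamma with shape $a_v\le Ce^{-c\psi(v)}$, and its density is at most $2a_vt^{a_v-1}e^{-t}$. By independence,
$$\widetilde P(\mathcal A_2)\le n^Ca_v\int_{e^{-n}}^{2n}t^{a_v-1}\,dt+n^Ce^{-c\psi(v)}\le n^Ce^{-c\psi(v)}.$$
Since $B=o(\psi(v))$, we get $Q((\mathcal A_2\setminus\mathcal A_1)\cap\mathcal G)\to0$ in probability.

Finally let $\mathcal A_3=\{|g_\omega[I]/n_I-1|>M_0\varepsilon_I\}$ for a constant $M_0\ge4$, and put $t=M_0\varepsilon_I/4$. Take $z=1-t$ if $g_\omega[I]>n_I$, and $z=1+t$ otherwise. Let $\tilde g_\omega$ equal $zg_\omega$ on $I$ and $g_\omega$ elsewhere. On $\mathcal A_3$,
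$$\log\frac{\Lambda(g_\omega)}{\Lambda(\tilde g_\omega)}=-N_I\log z+(z-1)g_\omega[I]\le n_It\,(\varepsilon_I+2t-M_0\varepsilon_I)\le-\frac{M_0^2B}{16}.$$
For large $M_0$ this outweighs the factor $e^{CB}n^C$. So $Q((\mathcal A_3\setminus\mathcal A_1)\cap\mathcal G)\to0$ in probability, for both choices of $I$.

**Step 5: Identifying the tail index.** Work on $\mathcal G$, outside the events of Step 4, and put $\varepsilon=(B/n_y)^{1/2}$. A normal law with $|\theta|\le v$ gives $(y,\infty)$ mass at most $1-\Phi(e^{2\sqrt L}-1)\le e^{-L^2}$. By (A.8), both $\phi_{\Gamma_{\rm out}}[I]$ and $\chi[I]$ are $O(B)$. Writing $k=k(\cdot;\alpha_+,s_+)$, we conclude that
$$W_+k[I]=n_I\{1+O(\varepsilon)\}\quad\text{for both }I.\tag{A.14}$$

Let $x\ge y$ and $w=\log(x/s_+)$, so that $w\ge2\sqrt L$. The bound $\phi(t)/\Phi(t)\le1+\max(-t,0)$ gives
$$\frac{e\,k(ex)}{k(x)}=e^{-\alpha_+}\frac{\Phi(w+1-\alpha_+)}{\Phi(w-\alpha_+)}\le e^{1-\min(\alpha_+,\,2\sqrt L)}.$$
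By integration, the same bound holds for $k[(ey,\infty)]/k[(y,\infty)]$. This ratio is bounded away from zero by (A.14) and (iii). Hence $\alpha_+\le C$.

It follows that $\Phi(w-\alpha_+)=1+O(\eta)$ for all $x\ge y$, and $\eta=O(\varepsilon)$ by (A.5). Now (1) and (A.14) give, uniformly in $x\ge y$,
$$W_+k[(x,\infty)]=n_y(x/y)^{-\alpha_+}\{1+O(\varepsilon)\}.\tag{A.15}$$
Taking $x=ey$ and using (A.14) again, we obtain $\alpha_+=\log\{\overline F_0(y)/\overline F_0(ey)\}+O(\varepsilon)$. Since $B=o(\psi(y))$, the theorem holds with $\epsilon_n=C\varepsilon$. ∎

**Proof of Theorem 2.** For large $x$ define
$$\zeta(x)=\frac1x+\sup_{t\ge x}\Big\{\Big|\frac{tf_0(t)}{\overline F_0(t)}-\alpha_0\Big|+\Big|\frac{f_0(-t)}{f_0(t)}-c_*\Big|\Big\},$$
which decreases to zero. Let $y$ solve $n\overline F_0(y)=\psi(y)$, so that $y=n^{1/(\alpha_0+r)+o(1)}$. Set
$$L=\min\{-\log\zeta(\sqrt y),\ \log n\},\qquad u=y\exp(-L^{2/3}),\qquad K=Cn\overline F_0(u).$$
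Then $L\to\infty$, $u\ge\sqrt y$ and $\zeta:=\zeta(u)\le e^{-L}$. The requirement $L\ge\varrho_n^{-2}$ holds eventually if $r>0$. If $r=0$, it follows from $L\ge c\log\log n$.

Integrating the first limit in (RV) and using tail balance gives condition (i) of Theorem 1 with $A=\alpha_0+1$. It also gives $\overline F_0(y)/\overline F_0(ey)\to e^{\alpha_0}$, so (iii) holds.

For (ii), take $\gamma_\pm=\alpha_0$, $K_+=n\overline F_0(u)$ and $K_-=(c_*+\zeta)K_+$. For $t\ge1$, the ratio $\overline F_0(ut)/\overline F_0(u)$ lies between $t^{-\alpha_0-\zeta}$ and $t^{-\alpha_0+\zeta}$. Therefore
$$|nf_0(ut)/p(ut)-1|\le C\zeta(1+\log t)\,t^\zeta,$$
and the right tail contributes at most $C\zeta^2K$ to $D$. For $x>u$,
$$\frac{\{nf_0(-x)-p(-x)\}^2}{p(-x)}\le2(c_*+\zeta)\frac{\{nf_0(x)-p(x)\}^2}{p(x)}+8\zeta\frac{\{nf_0(x)\}^2}{p(x)}.$$
Thus $D\le C\zeta K\le Ce^{-L}K$. Moreover,
$$K\le e^{CL^{2/3}}n\overline F_0(y)=e^{CL^{2/3}}\psi(y)\le e^{C'L^{2/3}}\psi(u),$$
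so (ii) holds. Theorem 1 applies with $\epsilon_n\to0$, and its centering tends to $\alpha_0$. ∎

**Proof of Theorem 3.** (i) It suffices to treat an arbitrary sequence of members of $\mathcal H(\beta,R)$. Put $\kappa=\alpha_0(1+2\beta)$, and take
$$u=n^{1/(\kappa+r)},\qquad K=n,\qquad L=2\log n.$$
Let $p$ be $n$ times the pair of power laws in Definition 1. Condition (i) of Theorem 1 is trivial. Also $Ke^{-L/2}=1$ and $D\le Cnu^{-\kappa}=Cu^r\le C\psi(u)$, which is (ii). We have $y=un^{o(1)}$ and
$$\overline F_0(x)=(c_0/\alpha_0)\,x^{-\alpha_0}\{1+O(x^{-\alpha_0\beta})\}.\tag{A.16}$$
Since $\rho(\alpha_0)=\alpha_0\beta/(\kappa+r)$, it follows that
$$\frac{\psi(y)}{n\overline F_0(y)}=n^{-2\rho(\alpha_0)+o(1)},\qquad\log\frac{\overline F_0(y)}{\overline F_0(ey)}=\alpha_0+O(n^{-\rho(\alpha_0)}).$$
So (iii) holds, and Theorem 1 gives the claim.

(ii) Keep these choices and work on the event of Step 5 above. The normal components give $(y,\infty)$ mass at most $e^{-n}+2ne^{-L^2}$, which is smaller than every negative power of $n$. Also $T/n=1+O(\varepsilon)$ with $Q$-probability tending to one, because $n\varepsilon^2\to\infty$. By (A.15) and (A.16), uniformly for $y\le x\le n^\xi$,
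$$\overline F(x)/\overline F_0(x)=(x/y)^{\alpha_0-\alpha_+}\big\{1+O(n^{-\rho(\alpha_0)+o(1)})\big\}.$$
Now use part (i), together with $\log(x/y)\le\xi\log n$ and $y\le n^{1/\alpha_0}$.

(iii) Put $\kappa=\alpha(1+2\beta)$ and fix $\delta\in(0,1/\kappa)$. Set
$$z=n^{(1+r\delta)/(\kappa+r)},\qquad u=zn^{-\delta},\qquad\Delta=z^{-\alpha\beta}/\log z,$$
so that $u^rz^\kappa=n$. Define $F_{0,n}$ on $[1,\infty)$ by
$$\overline F_{0,n}(x)=x^{-\alpha}\ \ (x\le z),\qquad\overline F_{0,n}(x)=z^{-\alpha}(x/z)^{-\alpha-\Delta}\ \ (x>z).$$
Its tail index is $\alpha_0=\alpha+\Delta$, and its tail constant is $c_0=\alpha_0z^\Delta\to\alpha$. Uniformly for $1\le x\le z$,
$$\Big|\frac{f_{0,n}(x)}{c_0x^{-\alpha_0-1}}-1\Big|\le\Delta\{1/\alpha+\log(z/x)\}=o(x^{-\alpha_0\beta}).$$
So $F_{0,n}\in\mathcal H(\beta,R)$ for large $n$, with $c_1=R$, $\beta_1=0$ and $\alpha_1=\alpha_0(1+2\beta)$.

Apply Theorem 1 with $K=n$ and $L=2\log n$. On the right take $p(x)=n\alpha x^{-\alpha-1}$, and on the left take $K_-=\gamma_-=1$. Then
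$$D=1+\frac{nz^{-\alpha}\Delta^2}{\alpha(\alpha+2\Delta)}=O(u^r)=O(\psi(u)).$$
Since $y=un^{o(1)}$, we have $ey<z$, and the centering in Theorem 1 is exactly $\alpha$. Furthermore,
$$\frac{\psi(y)}{n\overline F_{0,n}(y)}=z^{-2\alpha\beta}n^{-\alpha\delta+o(1)}=o(\Delta^2).$$
The posterior therefore concentrates within $o(\Delta)$ of $\alpha$, while the true index is $\alpha+\Delta$. Finally, $\Delta=n^{-\rho(\alpha)(1+r\delta)+o(1)}$, and the claim follows by taking $\delta$ small. ∎
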